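# Electroweak baryogenesis beyond the fluid network: the limit of the moment expansion and a convergent closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semiclassical computations of the baryon asymmetry $\eta_B$ replace the CP-odd Boltzmann equation by a network of $n$ velocity moments, and judge the outcome by its stability as $n$ grows. We solve this network analytically, for every $n$ and every wall velocity, in the limit of light masses. Along the preferred sequence $n=2,6,10,\dots$ the standard closures converge, but not to the solution of the Boltzmann equation. At wavenumbers above the total interaction rate they describe a plasma in which all particles move along the wall normal at the speed of light. For walls thin compared with the mean free path, this limit retains a vanishing fraction of $\eta_B$. The same solution explains why $n=4,8,\dots$ fail.

We then construct a closure that needs no factorisation. We prove that it converges to the Boltzmann result whenever the latter is well posed, with the full spatial dependence of masses and rates and for any $0<v_w<1$. We also prove that the Boltzmann problem is well posed for all but finitely many wall widths. For light masses and analytic profiles the error on $\eta_B$ is at most $e^{-c\sqrt n}$.

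## 1 Introduction

Electroweak baryogenesis (EWBG) ties the matter–antimatter asymmetry to a first-order transition at the weak scale [1]. When the bubble wall is thick compared with the thermal wavelength, CP violation acts through a semiclassical force, derived with WKB methods [2,3] and from the Kadanoff–Baym equations [4,5]. The force builds up a left-handed charge, which weak sphalerons partly convert into baryon number. Predicting $\eta_B$ therefore requires solving a linearised Boltzmann equation across the wall.

For a long time this was done with two velocity moments per species, first at small wall velocity [3,6] and later at arbitrary $v_w$ [7]. Kainulainen and Venkatesan [8] extended the network to $n$ moments and found corrections of up to a factor of five. They also observed that the sequence $n=4,8,\dots$ is ill behaved, and proposed a variance closure that stabilises the results. Their hierarchy is implemented in `BARYONET` [9] and in `BSMPT` [10], both of which use $n=2,6,10,\dots$. In particular, Ref. [9] reports that $\eta_B$ drops sharply beyond $n=2$ and then settles.

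The evidence for convergence in these works is numerical, and it compares the hierarchy with itself. The same holds for the polynomial ansatz of Ref. [11]. Momentum-resolved solvers exist for the CP-even problem [12,13], and Ref. [9] lists their CP-odd counterpart as an open direction. To our knowledge, no moment scheme for EWBG has been shown to converge to the equation it approximates.

*Results of this paper.* We identify the limit of the standard hierarchy in a solvable regime and show that it is incorrect (Result 1). We then give a hierarchy that provably converges for general wall profiles (Result 2), with an explicit rate in the solvable regime (Result 3). Table 1 summarises the comparison.

| Scheme | Moments | Closure | Behaviour as $n\to\infty$ |
|---|---|---|---|
| Refs. [6,7] | $n=2$ | $R=-v_w$, with factorisation | not considered |
| Refs. [8–10] | $n\le50$ | constant $R$ or variance, with factorisation | wrong limit for light masses |
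| This work | any even $n$ | Eq. (23), no factorisation | Boltzmann solution |

**Table 1.** Moment schemes for the CP-odd transport problem.

*Relation to kinetic theory.* For massless particles our closure reduces to the classical $P_N$ method of neutron transport, where the integral form of the equation and its arctangent kernel are also standard [14]. Convergence of linear closures has been proved for other kinetic problems [15,16]. We borrow the ideas of velocity averaging [17] and limit operators [18]. The contributions of this work are the analysis of the EWBG closures, and the convergence and well-posedness proofs for a reacting plasma driven by a moving wall.

*Organisation.* Section 2 fixes the transport problem. Section 3 solves the standard hierarchy, and Section 4 presents the new closure. We conclude in Section 5. The longer proofs are in the appendices.

## 2 Boltzmann equation and fluid network

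### 2.1 The CP-odd equation

We use the conventions of Ref. [9]. In the wall frame the broken phase lies at $z<0$ and the plasma drifts towards negative $z$. For each species $a$, let $E=\sqrt{\mathbf p^2+m_a^2}$, $E_z=\sqrt{p_z^2+m_a^2}$ and $v=p_z/E$. The equilibrium distribution $f_{0w}$ is a Fermi or Bose function of $\gamma_w(E+v_wp_z)$, and primes on it denote derivatives in this argument. We define

$$
W_a=-f'_{0w,a},\qquad \chi_a=\int d^3p\,W_a,\qquad L=v\,\partial_z-\frac{(m_a^2)'}{2E}\,\partial_{p_z}. \tag{1}
$$

The CP-odd perturbation is $\Delta f_a=W_a\mu_a+\delta f_a$, with $\int d^3p\,\delta f_a=0$. It is axially symmetric and obeys

$$
(L+\Gamma_a)\,\Delta f_a=W_a\big[(\Gamma-\Lambda)\mu\big]_a+S_a,\qquad \mu_a=\frac1{\chi_a}\int d^3p\,\Delta f_a . \tag{2}
$$

Here $\Gamma=\mathrm{diag}(\Gamma_a)$ contains the total interaction rates and $\Lambda$ is the matrix of inelastic rates. The source vanishes for bosons, while for fermions

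$$
S_a=-\gamma_wv_w\,s\left[\frac{(m^2\theta')'}{2EE_z}f'_{0w}+\frac{m^2(m^2)'\theta'}{4E^2E_z}\Big(\gamma_wf''_{0w}-\frac{f'_{0w}}{E}\Big)\right]. \tag{3}
$$

The spin factor is $s=h_a\,\mathrm{sgn}\,p_z$ or $s=h_aEp_z/(E_z|\mathbf p|)$, with helicity $h_a=\pm1$. In both cases $|s|\le1$.

All reactions, including strong sphalerons, enter Eq. (2) with the momentum weight $W_a$. References [7–10] use $f_{0w}$ instead. The two weights have the same normalised velocity moments for massless species, and also in the Maxwell–Boltzmann approximation used to derive the collision term. Reference [8] further restricts strong sphalerons to the lowest moment; here we follow Ref. [7] and do not.

Detailed balance makes $G=\mathrm{diag}(g_a\chi_a)\Lambda$ symmetric and positive semidefinite, where $g_a$ are the multiplicities. For the network of Ref. [9], with the light quarks kept as a fifth species,

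$$
\begin{aligned}
\mu\cdot G\mu\propto{}&3\widehat\Gamma_y\big[(\mu_{t_L}-\mu_{t_R}+\mu_h)^2+(\mu_{b_L}-\mu_{t_R}+\mu_h)^2\big]+6\widehat\Gamma_m^t(\mu_{t_L}-\mu_{t_R})^2\\
&+3\widehat\Gamma_W(\mu_{t_L}-\mu_{b_L})^2+2\widehat\Gamma_m^h\,\mu_h^2+3\Gamma_{ss}(\mu_{t_L}+\mu_{b_L}-\mu_{t_R}+9\mu_{q_L})^2 .
\end{aligned}\tag{4}
$$

We allow any finite network with this property.

In the two-step treatment the asymmetry is a linear functional,

$$
\eta_B=\int dz\;w(z)\cdot\mu(z). \tag{5}
$$

The weight $w$ combines the sphaleron rate, the washout factor and the coefficients of $\mu_{B_L}$. It is bounded and integrable. We take it to vanish sufficiently far behind the wall, where sphalerons are frozen.

### 2.2 Assumptions

We take $0<v_w<1$ and assume the following.

1. The profiles $m_a\ge0$ and $\theta_a$ are $C^2$ and bounded together with their first two derivatives, and $|m_a'|\le Cm_a$.
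2. The functions $m_a$, $\Gamma_a$ and $\Lambda$ are continuous and have limits at $z\to\pm\infty$, and $\Gamma_a\ge\Gamma_0>0$.
3. With $\epsilon=v_w\Gamma_0/4$, each sourced species satisfies $\int dz\,e^{2\epsilon z}m_a^2<\infty$.

Kink profiles satisfy these conditions when $v_w\Gamma_0L_w<8$, which holds by a wide margin for realistic walls. We seek $\mu$ in the space $L^2_\epsilon$ with squared norm $\int dz\,e^{2\epsilon z}|\mu|^2$. This imposes decay in front of the wall and allows conserved charges to be left behind it. The functional (5) is continuous on $L^2_\epsilon$.

### 2.3 Moments and closures

Let $M_\ell=\chi^{-1}\int d^3p\,v^\ell\Delta f$ and $d_\ell=\chi^{-1}\int d^3p\,v^\ell W$, so that $M_0=\mu$ and $d_1=-v_w$. The usual velocity perturbations are $u_\ell\propto M_\ell-d_\ell\mu$. The fluid network keeps the moments $\ell=0,\dots,n-1$ of Eq. (2), factorises the force term, and imposes

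$$
u_n'=R\,u_{n-1}' , \tag{6}
$$

usually with $R=-v_w$.

The variance closure reads $u_n'=\sum_iR_iu_i'$, where each $R_i$ is a polynomial in the $u_\ell$ without constant term [8]. At linear order in the CP-violating source it is therefore Eq. (6) with $R=0$. We treat both choices by allowing $-v_w\le R\le0$.

## 3 Analytic structure of the moment hierarchy

### 3.1 The light-mass limit

At lowest order in $m^2/T^2$ the thermal kernels are evaluated at $m=0$ and the rates are constant. The force term in $L$ and the second term in Eq. (3) drop out. We call this model the *light-mass limit*. It involves no factorisation, so it isolates the effect of the closure.

Using $d^3p=2\pi E^2dE\,dv$, define $F_a=(2\pi/\chi_a)\int E^2dE\,\Delta f_a$. Then $\mu_a=\int_{-1}^1dv\,F_a$, and

$$
(v\partial_z+\Gamma_a)F_a=Q_a\equiv\rho(v)\big[(\Gamma-\Lambda)\mu\big]_a+\sigma(v)\,j_a'(z), \tag{7}
$$

$$
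\rho=\frac{1}{2\gamma_w^4(1+v_wv)^3},\qquad \sigma=\frac1{2v(1+v_wv)},\qquad j_a=\frac{3v_wh_a\,m_a^2\theta_a'}{2\pi^2\gamma_wT^2}. \tag{8}
$$

The function $\rho$ is a probability density. Integrals of $\sigma$ are principal values, since $1/v$ arises as the limit of an odd function. We take $j$ to be a Schwartz function.

With $\mu(z)=\int\frac{dk}{2\pi}e^{ikz}\hat\mu(k)$, the solution of Eq. (7) is

$$
\hat\mu=\big[1-K(\Gamma-\Lambda)\big]^{-1}\,ik\,\Sigma\,\hat\jmath , \tag{9}
$$

where $K$ and $\Sigma$ are diagonal in species:

$$
K=\int\frac{\rho\,dv}{\Gamma+ikv}=\frac{I_3}{2\gamma_w^4},\qquad 
\Sigma=\int\frac{\sigma\,dv}{\Gamma+ikv}=-\frac12\Big(\frac{ik}\Gamma I_0+v_wI_1\Big). \tag{10}
$$

The integrals $I_r=\int dv\,(1+v_wv)^{-r}/(\Gamma+ikv)$ follow from partial fractions:

$$
I_0=\frac2k\arctan\frac k\Gamma,\qquad (v_w\Gamma-ik)I_r=v_w\int_{-1}^1\frac{dv}{(1+v_wv)^r}-ikI_{r-1}. \tag{11}
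$$

We shall repeatedly use one criterion for invertibility. The numbers $1/(\Gamma_a+ikv)$ lie on the boundary of the disc

$$
\mathbb D_a=\{K:\ |2\Gamma_aK-1|<1\}=\{K:\ \mathrm{Re}\,K^{-1}>\Gamma_a\}. \tag{12}
$$

For $k\neq0$, any average of them over more than one velocity lies in $\mathbb D_a$. If $K_a\in\mathbb D_a$ for all $a$, then $\mathrm{diag}[g_a\chi_a(K_a^{-1}-\Gamma_a)]+G$ has a positive definite Hermitian part. The matrix in Eq. (9) is then invertible.

### 3.2 Solution for an arbitrary linear closure

Suppressing the species label, the network is

$$
M_{\ell+1}'+\Gamma M_\ell=\int dv\,v^\ell Q\quad(0\le\ell<n),\qquad \sum_{\ell=0}^np_\ell M_\ell=0 . \tag{13}
$$

We encode the closure in the degree-$n$ polynomial $P(v)=\sum_\ell p_\ell v^\ell$. Its roots are the characteristic speeds of the network.

For $k\ne0$, set $q=k/\Gamma$ and $\zeta=i/q$, so that $\Gamma+ik\zeta=0$. Then $[P(\zeta)-P(v)]/(\Gamma+ikv)$ is a polynomial of degree $n-1$ in $v$. Combining the $n$ equations with its coefficients gives $P(\zeta)\hat M_0-\sum_\ell p_\ell\hat M_\ell$ on the left-hand side. The closure is therefore equivalent to

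$$
P(\zeta)\,\hat\mu=\int dv\,\frac{P(\zeta)-P(v)}{\Gamma+ikv}\,\hat Q . \tag{14}
$$

Thus the network is solved by Eq. (9) with the kernels replaced by

$$
\boxed{\;\{K_n,\Sigma_n\}=\int dv\,\frac{\{\rho,\sigma\}}{\Gamma+ikv}\left[1-\frac{P(v)}{P(\zeta)}\right].\;} \tag{15}
$$

The entire truncation error is contained in the ratio $P(v)/P(\zeta)$.

For the closure (6),

$$
P(v)=v^{n-1}(v-R)-c_n,\qquad c_n=d_n-Rd_{n-1}, \tag{16}
$$

and hence

$$
1-\frac{P(v)}{P(\zeta)}=\frac{\tau+v^{n-1}(v-R)}{\tau+c_n},\qquad \tau=-\Big(\frac iq\Big)^n(1+iRq). \tag{17}
$$

For $R=0$ the characteristic speeds are the $n$-th roots of $d_n$. At most two of them are real.

### 3.3 Origin of the sequence $n=2,6,10,\dots$

Take $R=0$. For $n\equiv2\pmod4$, the weight (17) equals $(1+q^nv^n)/(1+q^nd_n)$. It is positive and has unit mean with respect to $\rho$, so $K_n\in\mathbb D$. The network then has no undamped mode with real $k\ne0$, whatever the wall velocity and the rates.

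For $n\equiv0\pmod4$ this fails. At $v_w=0$, where $\rho=1/2$, Eq. (15) gives $K_n^{-1}-\Gamma=\Gamma q^2\Psi_n/\Phi_n$ for every even $n$, with

$$
\{\Phi_n,\Psi_n\}=\int_0^1dv\,\{1,v^2\}\frac{1-(iqv)^n}{1+q^2v^2}=\sum_{r=0}^{n/2-1}\frac{(-q^2)^r}{\{2r+1,\ 2r+3\}}. \tag{18}
$$

If $4$ divides $n$, the polynomial $\Phi_n$ has a negative leading coefficient and hence a first positive zero $q_*$. At that point

$$
q_*^2\Psi_n=q_*^2\Psi_n-\Phi_n=\int_0^1dv\,\frac{(q_*^2v^2-1)(1-q_*^nv^n)}{1+q_*^2v^2}<0 .
$$

The real symmetric matrix $\mathrm{diag}[g_a\chi_a(K_{a,n}^{-1}-\Gamma_a)]+G$ is positive definite at small $k>0$. It is continuous for $k<q_*\min_a\Gamma_a$, and one of its diagonal entries tends to $-\infty$ at that endpoint. It must therefore be singular in between, and a null vector solves Eq. (14) without sources.

At $v_w=0$, every network with $n=4,8,\dots$ thus supports an undamped spatial oscillation. This explains the pattern of eigenvalues observed in Refs. [8,9].

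### 3.4 The limit of infinitely many moments

Equation (18) already shows why stability does not imply accuracy. For slow walls and $\Lambda=0$ one has $\Sigma_n=-iqK_n$, and the response is

$$
\frac{\hat\mu_n}{\hat\jmath}=\frac{\Phi_n(q)}{\Psi_n(q)},\qquad\text{whereas}\qquad \frac{\hat\mu}{\hat\jmath}=\frac{q^2\arctan q}{q-\arctan q}. \tag{19}
$$

The hierarchy forms ratios of partial sums of the Taylor series of $\arctan q$. For $|q|>1$ that series diverges, and the ratio tends to $1$. The general statement is as follows.

> **Result 1 (limit of the standard closures).** In the light-mass limit, let $-v_w\le R\le0$ and let $n\to\infty$ through $2,6,10,\dots$. For large $n$ the network has a unique solution vanishing at $z\to\pm\infty$. These solutions converge uniformly in $z$ to a profile $\mu_\infty$, and the asymmetries converge to the corresponding value $\eta_\infty$.
>
> The profile $\mu_\infty$ is given by Eq. (9). For $|k|<\Gamma_a$, species $a$ enters with the exact kernels (10). For $|k|>\Gamma_a$, it enters with
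> $$K_\infty=\sum_\pm\frac{\pi_\pm}{\Gamma_a\pm ik},\qquad \Sigma_\infty=\sum_\pm\frac{\sigma(\pm1)}{\rho(\pm1)}\frac{\pi_\pm}{\Gamma_a\pm ik}, \tag{20}$$
> where $\pi_\pm\propto(1\mp R)\rho(\pm1)$ and $\pi_++\pi_-=1$.

*Proof.* Equation (17) gives

$$
K_n=(1-\beta_n)K+\beta_n\widetilde K_n,\qquad \beta_n=\frac{c_n}{\tau+c_n},\qquad \widetilde K_n=\frac1{c_n}\int dv\,\frac{\rho\,v^{n-1}(v-R)}{\Gamma+ikv}, \tag{21}
$$

and likewise for $\Sigma_n$.

The measures $n\,v^{n-1}(v-R)\,dv$ have bounded total variation and concentrate at $v=\pm1$ with weights $1\mp R$. In particular $nc_n\to\sum_\pm(1\mp R)\rho(\pm1)>0$. The function $1/(\Gamma+ikv)$ is bounded, and on $|v|\ge1/2$ it is Lipschitz in $v$ uniformly in $k$. Hence $\widetilde K_n\to K_\infty$ and $\widetilde\Sigma_n\to\Sigma_\infty$ uniformly in $k$.

Along our sequence $\tau=q^{-n}(1+iRq)$ has positive real part. Therefore $|\beta_n|\le1$, $|1-\beta_n|\le1$ and $|\beta_n|\le c_n|q|^n$. Since $c_n$ decays only as $1/n$, we have $\beta_n\to0$ for $|q|<1$ and $\beta_n\to1$ for $|q|>1$. This is the stated limit, pointwise in $k$.

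Appendix A shows that $|\hat\mu_n|\le C(1+|k|)|\hat\jmath|$, with $C$ independent of $n$. Dominated convergence then gives uniform convergence in $z$, and Eq. (5) gives convergence of the asymmetry.

For fixed $n$, every $\hat M_\ell$ is a rational matrix without real poles applied to $\hat\jmath$, so the solution decays. It is unique because a homogeneous system with constant coefficients has no nonzero solution vanishing at both ends. ∎

The kernels (20) describe two beams with $v=\pm1$. They also depend on $R$, so the closure ambiguity survives at infinite order.

### 3.5 Effect on the baryon asymmetry

The affected wavenumbers are those of the wall itself. For quarks $\Gamma\simeq1/(3D_q)\simeq T/20$ [10], so a width $L_w=5/T$ corresponds to $q\simeq4$.

To compare asymmetries, write $j(z)=L_w^{-1}J(z/L_w)$. Let sphalerons switch on at $z_*=xL_w$, so that $w=w_0\,e^{-\kappa(z-z_*)}\Theta(z-z_*)$ with $\kappa>0$. Then

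$$
\eta_B=\int\frac{dk}{2\pi}\,\frac{e^{ikz_*}}{\kappa-ik}\;w_0\cdot\hat\mu(k).
$$

Equations (9)–(11) give $\hat\mu=[\frac\pi2|k|\Gamma^{-1}+O(1)]\hat J(kL_w)$, whereas Eq. (20) gives $\hat\mu_\infty=O(1)\hat J(kL_w)$. The $O(1)$ terms contribute at most a logarithm of $L_w$, and the term in $|k|$ produces a Hilbert transform. As $L_w\to0$ at fixed rates,

$$
\eta_B=-\frac1{2L_w}\sum_a\frac{w_{0,a}}{\Gamma_a}\,\mathrm{P}\!\!\int\frac{J_a(y)\,dy}{x-y}+O\big(|\ln\Gamma_0L_w|\big),\qquad \eta_\infty=O\big(|\ln\Gamma_0L_w|\big). \tag{22}
$$

Unless the leading coefficient happens to vanish, $\eta_\infty/\eta_B\to0$. The enhancement comes from particles that graze the wall. The light-mass limit has been taken first, so Eq. (22) is not a numerical estimate for the physical top quark.

The failure is not caused by the pole of $\sigma$. Consider one species with constant mass $m>0$, a varying phase, $\Lambda=0$ and $R=0$. Equations (7) and (21) then hold with no expansion in the mass, with $\rho$ and $\sigma$ obtained by integrating over $E\ge m/\sqrt{1-v^2}$.

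In this case $\rho>0$ on $(-1,1)$, so $d_n^{1/n}\to1$ and $v^n\rho/d_n$ again concentrates at $v=\pm1$. Moreover, Eq. (3) gives $|\sigma/\rho|\le C\sqrt{1-v^2}$. For $|k|>\Gamma$ it follows that $\beta_n\to1$ and $\Sigma_n\to0$. Meanwhile $K_n$ approaches the segment joining $1/(\Gamma\pm ik)$, which does not contain $1/\Gamma$. Hence $\hat\mu_n(k)\to0$: the hierarchy erases all these modes, although the exact response is a nonzero analytic function of $k$.

## 4 A convergent closure

### 4.1 Construction

We now return to Eq. (2) with varying masses and rates. The wall-frame energy is conserved along trajectories, $LE=0$, and we use it to define the weight of the expansion:

$$
\Delta f_a=\omega_a(E)\sum_{\ell=0}^{n-1}\sum_{r=0}^{n_E-1}c_{a,\ell r}(z)\,v^\ell E^r,\qquad \omega_a(E)=-f'_{0,a}\big(\gamma_w(1-v_w)E\big), \tag{23}
$$

where $f_{0,a}$ is the Fermi or Bose function and $n$ is even. This weight satisfies $L\omega=0$ and $W\le\omega$.

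Write $\psi_i=v^\ell E^r$, with $\psi_0=1$. Projecting Eq. (2) on the same functions gives, for each species,

$$
\boxed{\;(Ac)_i'+\big[(\Gamma_a H-B)c\big]_i=\int d^3p\;\psi_i\Big(W_a\big[(\Gamma-\Lambda)\mu\big]_a+S_a\Big),\qquad \mu_a=\frac{(Hc)_0}{\chi_a},\;} \tag{24}
$$

$$
\{H,A,B\}_{ij}=\int d^3p\;\omega\,\{\psi_i,\ v\psi_i,\ L\psi_i\}\,\psi_j,\qquad L(v^\ell E^r)=-\frac{\ell\,(m^2)'}{2}\,v^{\ell-1}E^{r-2}. \tag{25}
$$

No factorisation has been made, and the $i=0$ equation is the exact charge balance. Two further properties are essential.

First, $A'=B+B^{\mathsf T}$, because the Liouville flow preserves phase-space volume and $L\omega=0$. The truncated Liouville operator is therefore antisymmetric. The weight $W$ would not have this property, since $LW\ne0$ for a moving wall.

Second, $A$ is invertible at every $z$ and every $v_w$. The measure $\omega\,d^3p$ is even in $v$, so $A$ only connects even with odd $\ell$. For even $n$ the connecting block is square. It is the Gram matrix of the functions $v^{2i+1}E^r$, and hence positive definite.

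### 4.2 Convergence for general walls

Let $N=(n,n_E)$, and let $\mathcal T_NQ$ solve the projected free-streaming equation $(L+\Gamma)\Delta f=Q$. We write $N=\infty$ for the unprojected equation. Define

$$
\mathcal K_Nu=\frac1\chi\int d^3p\;\mathcal T_N[Wu],\qquad b_N=\frac1\chi\int d^3p\;\mathcal T_NS .
$$

The network (24), and for $N=\infty$ the Boltzmann equation itself, is equivalent to

$$
\big[1-\mathcal K_N(\Gamma-\Lambda)\big]\mu_N=b_N . \tag{26}
$$

We omit the subscript when $N=\infty$. We call the Boltzmann problem *well posed* if $1-\mathcal K(\Gamma-\Lambda)$ is invertible on $L^2_\epsilon$.

> **Result 2 (convergence and well-posedness).** Adopt the assumptions of Section 2.2.
>
> (a) If the Boltzmann problem is well posed, the network (24) has a unique solution for all sufficiently large $n$ and $n_E$. As $n,n_E\to\infty$, $\mu_N\to\mu$ in $L^2_\epsilon$ and the asymmetry converges to the exact $\eta_B$.
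>
> (b) Fix $v_w$, and fix the profiles and rates as functions of $z/L_w$. The Boltzmann problem is well posed for all $L_w\ge1/T$, with at most finitely many exceptions. At an exceptional width, Eq. (2) has a nonzero solution without any CP-violating source.

*Proof.* Appendix B establishes that

$$
\|\mathcal K_N-\mathcal K\|\to0,\qquad \|b_N-b\|\to0, \tag{27}
$$

the first limit being in operator norm on $L^2_\epsilon$. Let $C_*=\|[1-\mathcal K(\Gamma-\Lambda)]^{-1}\|$. For large $N$, a Neumann series inverts Eq. (26) with norm at most $2C_*$. Subtracting the exact equation gives

$$
\|\mu_N-\mu\|\le2C_*\big(\|(\mathcal K_N-\mathcal K)(\Gamma-\Lambda)\mu\|+\|b_N-b\|\big)\to0 .
$$

Continuity of Eq. (5) completes part (a). Part (b) is proved in Appendix C. ∎

Part (a) does not use detailed balance. Its proof is also unchanged if the inelastic term carries the weight $f_{0w}$, which is bounded by $2T\omega$. It therefore applies equally to the reduced four-species collision term of Refs. [7,9], whenever that equation is well posed.

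### 4.3 Comparison with the standard closures

For $m=0$ the measure $\omega E^2dE\,dv$ factorises. The ansatz (23) then implies $\int d^3p\,P_n(v)\Delta f=0$, where $P_n$ is the Legendre polynomial. The $r=0$ equations close among themselves and become Eq. (13) with $P=P_n$. In the light-mass limit, the new scheme thus changes only the last row of the existing network.

> **Result 3 (rate).** In the light-mass limit, suppose $|\hat\jmath(k)|\le Ce^{-b|k|}$ for some $b>0$. With the Legendre closure and even $n\to\infty$,
> $$|\eta_n-\eta_B|\le\exp\!\Big[-\big(2-o(1)\big)\sqrt{b\,\Gamma_0\,n}\,\Big]. \tag{28}$$

The proof is in Appendix D. The hypothesis holds for analytic kink profiles, with $b$ of order $L_w$.

For slow walls and $\Lambda=0$, the recurrence $(2\ell+1)vP_\ell=(\ell+1)P_{\ell+1}+\ell P_{\ell-1}$ turns the response into a continued fraction,

$$
\frac{\hat\mu_n}{\hat\jmath}=3+\cfrac{4q^2}{5+\cfrac{9q^2}{7+\cdots+\cfrac{(n-1)^2q^2}{2n-1}}}\;. \tag{29}
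$$

Table 2 compares this with Eq. (19).

| $k/\Gamma$ | $n=2$ | $R=0$, $n=6$ | $R=0$, $n=10$ | $R=0$, $n\to\infty$ | Legendre, $n=6$ | Legendre, $n=10$ | Boltzmann |
|---|---|---|---|---|---|---|---|
| $1/2$ | 3 | 3.18 | 3.19 | 3.19 | 3.19 | 3.19 | 3.19 |
| $2$ | 3 | 1.58 | 1.23 | 1 | 4.90 | 4.96 | 4.96 |
| $4$ | 3 | 1.39 | 1.22 | 1 | 6.90 | 7.78 | 7.93 |

**Table 2.** The response $\hat\mu/\hat\jmath$ for slow walls and $\Lambda=0$, evaluated from the closed formulae (19) and (29).

At the scale of the wall, the standard hierarchy drops sharply between $n=2$ and $n=6$ and then settles, although the exact answer lies *above* the two-moment value. This has the same form as the trend reported in Ref. [9]. We have not established that it accounts for that trend quantitatively, since the benchmark there has $m_t/T\simeq0.7$ and varying rates.

## 5 Conclusions and outlook

We have solved the velocity-moment hierarchy of EWBG in the light-mass limit. The preferred sequence $n=2,6,10,\dots$ is singled out by a positivity property that guarantees stability but not accuracy. Its limit agrees with the Boltzmann equation below the total interaction rates and describes two light-speed beams above them. A plateau in $\eta_B$ as a function of $n$ therefore cannot be read as convergence to the physical result.

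Expanding around a weight that depends only on the conserved energy removes this defect. The resulting network needs no factorisation and has an invertible derivative matrix at all wall velocities. It converges to the Boltzmann prediction for general mass and rate profiles, apart from at most finitely many widths at which that prediction is itself not uniquely defined.

**Outlook.** Three questions remain open.

1. **Benchmarks.** This work is analytic. The shift in published values of $\eta_B$ requires a numerical implementation of Eq. (24), for which Eqs. (9)–(11) provide an exact test.
2. **Varying masses.** We have identified the limit of the old hierarchy, and a convergence rate for the new one, only for constant coefficients. Result 2 covers varying masses but gives no rate.
3. **Collision terms.** We have kept the momentum-independent rates used in the literature. The error of that approximation is separate from the truncation error studied here.

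## Appendix A: Uniform bound for the standard hierarchy

We show that, for large $n\equiv2\pmod4$,

$$
\big\|[1-K_n(\Gamma-\Lambda)]^{-1}\big\|\le C\,(1+1/|k|). \tag{A.1}
$$

Since $\Sigma_n$ is uniformly bounded, this gives the estimate used in Result 1. The same argument proves (A.1) for the exact kernel $K$.

*Small $k$.* Equation (21) gives $K_n=K+O(k^2)$ uniformly in $n$. Since $d_1=-v_w$, we have $K_n^{-1}-\Gamma=-iv_wk+O(k^2)$. The quadratic form of $\mathrm{diag}[g_a\chi_a(K_{a,n}^{-1}-\Gamma_a)]+G$ then has imaginary part at least $c|k||\mu|^2$ in modulus, because $G$ is real and symmetric. This proves (A.1) for $|k|\le k_0$.

*Large $k$.* Both $K$ and $K_\infty$ vanish as $|k|\to\infty$. By Eq. (21), $\|K_n(\Gamma-\Lambda)\|\le1/2$ for $|k|\ge k_1$ and large $n$.

*Intermediate $k$.* By compactness and the criterion (12), it suffices to show that every accumulation point of $K_n(k_n)$, with $k_0\le|k_n|\le k_1$, lies in the open disc $\mathbb D$. If $q_n$ tends to a value other than $\pm1$, that point is a value of $K$ or of $K_\infty$, and both lie in $\mathbb D$. By complex conjugation, only $q_n\to1$ remains.

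Along a subsequence, $\tau/c_n\to t(1+iR)$ with $0\le t\le\infty$. At $q=1$ define

$$
Z_1=2\Gamma K-1=\int dv\,\rho\,\frac{1-iv}{1+iv}=X+iY,\qquad Z_2=2\Gamma K_\infty-1=iy .
$$

Here $|Z_1|<1$ and $X>0$. Also $y=\pi_--\pi_+$ lies in $[0,1)$, since $R\ge-v_w$ implies $\pi_-/\pi_+\ge(1+v_w)^2/(1-v_w)^2$.

The case $t=\infty$ gives $Z_1$. For finite $t$, the quantity $2\Gamma K_n-1$ tends to $[t(1+iR)Z_1+Z_2]/[t(1+iR)+1]$. The squared modulus of the denominator exceeds that of the numerator by

$$
t^2(1+R^2)(1-|Z_1|^2)+(1-y^2)+2t\,(1-yY-RyX).
$$

This is positive because $|yY|<1$ and $R\le0$. The limit therefore lies in $\mathbb D$. ∎

## Appendix B: Convergence of the free-streaming operator

We prove Eq. (27) species by species. The argument for $\mathcal K_N$ works for any $0\le\epsilon<\Gamma_0$. For a Lipschitz function $\varphi(z)$, set

$$
\|F\|_\varphi^2=\int dz\,d^3p\;e^{2\varphi}\,|F|^2/\omega .
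$$

The inequality $W\le\omega$ gives $\|Wu\|_{\epsilon z}\le C\|u\|_{L^2_\epsilon}$. For the source, $|f''_{0w}|\le W/T$ and $m\le E_z\le E$ give $|S|\le CmW/E$. Hence $\int d^3p\,S^2/\omega\le Cm^2$, and $\|S\|_{\epsilon z}$ is finite by assumption 3.

**Stability and locality.** The operator $L$ generates a flow preserving $dz\,d^3p/\omega$, so it is skew-adjoint for $\varphi=0$. Its truncation $c\mapsto H^{-1}[(Ac)'-Bc]$ is antisymmetric for the product $\int dz\,c^\dagger Hc$, because $A'=B+B^{\mathsf T}$. It is skew-adjoint on $H^1(\mathbb R)$, because $A$ and $H$ are uniformly invertible as $m$ ranges over a compact interval.

Conjugation by $e^\varphi$ adds the projection of $-\varphi'v$, whose norm is at most $\sup|\varphi'|$. Therefore, for every $N\le\infty$ and $\sup|\varphi'|<\Gamma_0$,

$$
\|\mathcal T_NQ\|_\varphi\le\frac{\|Q\|_\varphi}{\Gamma_0-\sup|\varphi'|}. \tag{B.1}
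$$

Let $1_j$ be the indicator of $[j,j+1]$. Take $\varphi=\epsilon z+\delta\min(|z-j|,Z)$ with $0<\delta<\Gamma_0-\epsilon$, and let $Z\to\infty$. This gives

$$
\|1_i\,\mathcal K_N\,1_j\|\le Ce^{-\delta|i-j|}, \tag{B.2}
$$

uniformly in $N$.

**The full set of moments determines the solution.** Suppose $\|F\|_{\epsilon z}<\infty$ and $F$ satisfies all the moment equations of $(L+\Gamma)F=Q$. We claim that $F=\mathcal T_\infty Q$. It suffices to show that the span of the functions $\sqrt\omega\,\vartheta(z)v^\ell E^r$, with $\vartheta\in C_c^1$, is a core of $L$ on the axially symmetric part of $L^2(dz\,d^3p)$.

Polynomials are dense in $L^2(\omega E^2dE)$, since this measure has a finite exponential moment. Moreover $LE=0$, and $Lv=-mm'/E^2$ is bounded. The graph closure of the span therefore contains $\sqrt\omega\,\vartheta(z)v^\ell c(E)$ for every $c\in C_c(0,\infty)$. By polynomial approximation in $C^1$, it contains the restriction to physical momenta of $\sqrt\omega\,\phi(z,v,E)$, for every $\phi\in C_c^1(\mathbb R^2\times(0,\infty))$.

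These functions are dense and lie in the domain of $L$. They are invariant under the flow $\dot z=v$, $\dot v=-mm'/E^2$, $\dot E=0$. A dense invariant subspace of the domain of the generator of a unitary group is a core [19, Theorem VIII.10], which proves the claim.

**Compactness of densities.** Let $F_N=\mathcal T_NQ_N$ with $\|Q_N\|_{\epsilon z}$ bounded, where either $N\to\infty$ or $N=\infty$. For an integer $\nu$, define the polynomial $\psi$ by $v\psi=1-(1-v^2)^\nu$. Once $\psi$ is among the retained functions,

$$
\partial_z\int d^3p\;v\psi F_N=\int d^3p\,\big[(L\psi-\Gamma\psi)F_N+\psi Q_N\big].
$$

By (B.1), the flux $\int d^3p\,v\psi F_N$ is bounded in $H^1_{\rm loc}$, and so it is precompact in $L^2_{\rm loc}$. On the other hand,

$$
\Big|\int d^3p\,(1-v\psi)F_N\Big|^2\le C\int_{-1}^1dv\,(1-v^2)^{2\nu}\int d^3p\,\frac{|F_N|^2}\omega ,
$$

and the first integral on the right vanishes as $\nu\to\infty$. Hence the densities $\int d^3p\,F_N$ are precompact in $L^2_{\rm loc}$. All constants are uniform under translations of the background.

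**Norm convergence.** We have

$$
\|\mathcal K_N-\mathcal K\|\le\sum_{d\in\mathbb Z}\ \sup_j\|1_{j+d}(\mathcal K_N-\mathcal K)1_j\| .
$$

By (B.2) it is enough to show that each term tends to zero. Suppose one does not. Then there are $N_i\to\infty$, positions $j_i$, and unit vectors $u_i$ supported in $[j_i,j_i+1]$ on which this block stays bounded away from zero.

Translate $j_i$ to the origin, which only rescales the weight $e^{\epsilon z}$. Along a subsequence, $j_i$ is constant or tends to $\pm\infty$. The translated $m$, $m'$ and $\Gamma$ then converge locally uniformly, either to a translate of the wall or to a homogeneous phase. Along a further subsequence, $u_i$ converges weakly to some $u$. By (B.1), the functions $e^{\epsilon z}\mathcal T_{N_i}[Wu_i]/\sqrt\omega$ also converge weakly in $L^2(dz\,d^3p)$.

Each fixed moment equation passes to the limit, because its coefficients converge by dominated convergence, using $W\le\omega(E)\le\omega(|\mathbf p|)$. The limit satisfies all moment equations, so it is the exact solution with source $Wu$ in the limiting background. The same reasoning applies to $\mathcal T_\infty[Wu_i]$ and gives the same limit. By compactness, both densities converge strongly on $[d,d+1]$. Their difference tends to zero, which is a contradiction.

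With the fixed source $S$, the same argument gives $b_N\to b$ in $L^2_{\rm loc}$. If $S$ has compact support in $z$, Eq. (B.1) controls the tails uniformly in $N$. The general case follows by approximating $S$ and using (B.1) again. ∎

## Appendix C: Well-posedness of the Boltzmann problem

**A dissipation inequality.** Write $\Delta f=Wy$, and let $\langle\cdot\rangle$ denote the average with weight $W/\chi$. Then $\langle y\rangle=\mu$. Lorentz covariance gives $\langle v\rangle=-v_w$ for any mass. With $\tilde y=y-\mu$ and $|v|\le1$,

$$
\begin{aligned}
\Gamma\langle|\tilde y|^2\rangle-\epsilon\langle v|y|^2\rangle
&\ge(\Gamma_0-\epsilon)\langle|\tilde y|^2\rangle+\epsilon v_w|\mu|^2-2\epsilon|\mu|\langle|\tilde y|^2\rangle^{1/2}\\
&\ge\Big(\Gamma_0-\epsilon-\frac{2\epsilon}{v_w}\Big)\langle|\tilde y|^2\rangle+\frac{\epsilon v_w}2|\mu|^2\ \ge\ \frac{v_w^2\Gamma_0}8\langle|y|^2\rangle .
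\end{aligned}\tag{C.1}
$$

**The homogeneous phases.** Let $\mathcal K_\pm$ be the operator $\mathcal K$ for the background at $z\to\pm\infty$. On $L^2_\epsilon$ it is the Fourier multiplier $\langle[\Gamma+(ik-\epsilon)v]^{-1}\rangle$, which vanishes as $|k|\to\infty$. For $0\le t\le1$, put $\mathcal B_\pm=1-t\,\mathcal K_\pm(\Gamma-\Lambda)_\pm$.

A null vector of the symbol of $\mathcal B_\pm$ yields a solution of

$$
\Gamma\tilde y+(ik-\epsilon)vy+\Lambda_t\mu=0,\qquad \Lambda_t=(1-t)\Gamma+t\Lambda .
$$

The matrix $\Lambda_t$ also satisfies detailed balance. Multiply by $g_a\chi_a\bar y_a$, average, sum over species and take the real part. Then (C.1) forces $y=0$. The symbol is thus invertible for every real $k$ and tends to the identity, so $\mathcal B_\pm$ is invertible.

**Fredholm property.** Each block $1_i\mathcal K1_j$ is compact, by the compactness of densities. The translation argument of Appendix B shows that $\|1_{j+d}(\mathcal K-\mathcal K_\pm)1_j\|\to0$ as $j\to\pm\infty$. Let $\Theta_\pm$ be the indicators of $\pm z>0$. Together with (B.2), these facts imply that

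$$
1-t\,\mathcal K(\Gamma-\Lambda)=\mathcal B_-\Theta_-+\mathcal B_+\Theta_++\text{compact}.
$$

The commutators $[\mathcal B_\pm,\Theta_+]$ are compact, being norm-convergent sums of compact blocks by (B.2). Hence $\mathcal B_-^{-1}\Theta_-+\mathcal B_+^{-1}\Theta_+$ is a two-sided inverse modulo compact operators. The family is Fredholm for all $t\in[0,1]$ and equals the identity at $t=0$, so its index is zero. The problem is therefore well posed exactly when the source-free equation has only the zero solution.

**Thick walls.** Let $\alpha=\sup|LW|/W$, taken over species and phase space. Using $\coth x\le1+1/x$,

$$
\alpha\le\gamma_wv_w\,\sup\Big(\frac{|m'|}T+\frac{2|m'|}m\Big)=O(1/L_w),
$$

with massless species contributing zero. Suppose $\alpha<v_w^2\Gamma_0/4$, and let $\Delta f$ solve the source-free equation with $\mu\in L^2_\epsilon$.

On $L^2(e^{2\epsilon z}dz\,d^3p/W)$, the flow over a time $t$ has norm at most $e^{(\epsilon+\alpha/2)t}$, and $\epsilon+\alpha/2<\Gamma_0$. Integrating Eq. (2) along trajectories therefore shows that $\Delta f$ belongs to this space. The antisymmetry of $L$, applied to $e^{\epsilon z}\Delta f/\sqrt W$, now gives

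$$
0=\int dz\,e^{2\epsilon z}\bigg\{\sum_ag_a\chi_a\Big[\Gamma_a\langle|\tilde y_a|^2\rangle-\epsilon\langle v|y_a|^2\rangle+\Big\langle\frac{LW_a}{2W_a}|y_a|^2\Big\rangle\Big]+\bar\mu\cdot G\mu\bigg\}.
$$

By (C.1), each square bracket is at least $(v_w^2\Gamma_0/8-\alpha/2)\langle|y_a|^2\rangle$. Hence $\Delta f=0$, and the problem is well posed for all sufficiently large $L_w$.

**General widths.** Rescale $z=L_wx$ and remove the weight $e^{\epsilon z}$ by conjugation. The width then enters $\mathcal K$ only through $L_w[L_1+L_w(\Gamma-\epsilon v)]^{-1}$, where $L_1$ is the Liouville operator in the variable $x$. This operator is holomorphic for $\mathrm{Re}\,L_w>0$.

The family $1-\mathcal K(\Gamma-\Lambda)$ is Fredholm for real $L_w>0$, and hence on a connected complex neighbourhood of that half-line. A holomorphic Fredholm family on a connected open set, invertible at one point, is invertible outside a discrete subset [20, Section XI.8]. The exceptional widths are thus discrete in $(0,\infty)$ and bounded above. Only finitely many satisfy $L_w\ge1/T$. ∎

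## Appendix D: Rate of convergence for light masses

Let $n$ be even and $\xi=\operatorname{arsinh}(\Gamma/|k|)$. The positive zeros $\cos\theta_\nu$ of $P_n$ satisfy $\theta_\nu<\nu\pi/(n+1)$ [21, Theorem 6.21.3]. They therefore exceed the corresponding zeros of the Chebyshev polynomial $U_n$. Comparing the two product formulae at imaginary $\zeta$ gives

$$
|P_n(\zeta)|\ge4^{-n}\binom{2n}n|U_n(\zeta)|=4^{-n}\binom{2n}n\frac{\cosh(n+1)\xi}{\cosh\xi}\ge\frac{e^{n\xi}}{4\sqrt n}.
$$

On $[-1,1]$ we have $|P_n|\le1$ and $|P_n'|\le n^2$. Also $|\mathrm P\!\int_{-1}^1dv\,g(v)/v|\le2\sup|g'|$ for any $C^1$ function $g$. Equation (15) then yields

$$
|K_n-K|\le C\sqrt n\,e^{-n\xi},\qquad |\Sigma_n-\Sigma|\le Cn^{5/2}(1+|k|)\,e^{-n\xi}. \tag{D.1}
$$

The bound (A.1) holds for the Legendre closure at large $n$. At small $k$, Eq. (D.1) and $e^{-\xi}\le|k|/(2\Gamma)$ give $K_n=K+O(k^2)$ uniformly in $n$, so the argument of Appendix A applies. Away from $k=0$ it follows from $\sup_k|K_n-K|\to0$, which is Eq. (27) for a massless background with $\epsilon=0$.

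Subtracting the two versions of Eq. (9),

$$
\hat\mu_n-\hat\mu=[1-K_n(\Gamma-\Lambda)]^{-1}\big[(K_n-K)(\Gamma-\Lambda)\hat\mu+ik(\Sigma_n-\Sigma)\hat\jmath\,\big].
$$

One factor $e^{-\xi}$ absorbs the $1/|k|$ in (A.1). Since $w$ is integrable,

$$
|\eta_n-\eta_B|\le Cn^{5/2}\int dk\,(1+|k|)^2\exp\!\Big[-(n-1)\operatorname{arsinh}\frac{\Gamma_0}{|k|}-b|k|\Big].
$$

The region $|k|\le\Gamma_0n^{1/4}$ contributes $O(e^{-cn^{3/4}})$. Elsewhere $\operatorname{arsinh}(\Gamma_0/|k|)=(1-o(1))\Gamma_0/|k|$. For any $b'<b$ we have $n\Gamma_0/|k|+b'|k|\ge2\sqrt{b'\Gamma_0n}$, and the remaining factor $e^{-(b-b')|k|}$ makes the integral converge. Letting $b'\to b$ proves Eq. (28). ∎
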